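\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite,url}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\calR{\mathcal{R}}
\def\calL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\dd{{\rm d}}
\def\sinc{\operatorname{sinc}}
\def\tr{\operatorname{tr}}
\def\misr{\mathsf{MISR}}
\def\efir{\mathsf{EFIR}}
\def\sinr{\mathsf{SINR}}
\def\ps{p_{\rm s}}
\def\psppp{p_{\rm s,PPP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Poisson Model as a Bound on the SIR Distribution\\in Repulsive and Clustered Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson point process (PPP) is used throughout cellular network analysis in the belief that it underestimates the coverage of repulsive deployments and overestimates that of clustered ones. This belief has rested on numerical evidence. We prove it for the Ginibre and $\beta$-Ginibre processes, for all determinantal processes with a nonnegative radially decreasing kernel, and for Poisson cluster processes with radially decreasing clusters. The comparison is strict and holds for every signal-to-interference ratio (SIR) threshold, path loss exponent $\alpha>2$ and noise power. For the coverage probability the serving link is Rayleigh faded, while for the ergodic rate the fading is arbitrary. The proof combines an exact identity, valid for all stationary point processes, with a reflection inequality.

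Repulsion alone is not sufficient. For every $\alpha>4$ there is an isotropic determinantal network that is worse than the PPP at high thresholds, and at light load there is a clustered network that is better than the triangular lattice. We also bound the high-SIR gain of all stationary deployments. For Rayleigh fading, $\alpha=4$ and full load, none exceeds the triangular lattice by more than 0.6 dB.
\end{abstract}
\begin{IEEEkeywords}
Cellular networks, stochastic geometry, signal-to-interference ratio, determinantal point processes, stochastic ordering.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
Consider a downlink in which the base stations (BSs) form a stationary point process and each user is served by the nearest BS. For the PPP with Rayleigh fading and path loss exponent $\alpha=2/\delta$, the probability that the SIR exceeds $\theta$ is \cite{ABG}
\begin{equation}
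\psppp(\theta)=\frac1{c(\theta)},\qquad c(\theta)\triangleq 1+\int_1^\infty\frac{2\theta t}{\theta+t^\alpha}\,\dd t .
\label{ppp}
\end{equation}
Actual macro BSs repel each other, and determinantal point processes (DPPs) fit their locations much better than the PPP does \cite{DZH,LBDA}. The usual justification for working with \eqref{ppp} anyway is that it errs on the safe side: the PPP is regarded as a lower bound, and the triangular lattice, with its hexagonal cells, as an upper bound \cite{ABG}. This paper examines when that is true.

\subsection{The SIR gain and its sign}
Ganti and Haenggi \cite{GH} describe a network with success probability $\ps$ by its gain $G(\theta)$, defined by $\ps(G(\theta)\theta)=\psppp(\theta)$. They express its limits $G_0$ and $G_\infty$ through the mean interference-to-signal ratio (MISR) and the expected fading-to-interference ratio (EFIR). Their first figure places the SIR distributions of all processes more regular than the PPP in a band between the PPP and the triangular lattice. Their formulas, however, do not show that $G(\theta)\geq1$, even in the two limits.

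The difficulty is that repulsion has competing effects. It shortens the serving link and keeps interferers away from the serving BS, but it also makes unusually weak interference less likely. Our main result (Theorems~\ref{thm:main} and~\ref{thm:dpp} and Corollary~\ref{cor:metrics}) shows that the favorable effects prevail at every threshold:
\begin{equation}
\ps(\theta)>\psppp(\theta)\qquad\text{for all }\theta>0\text{ and all }\alpha>2
\label{headline}
\end{equation}
in every $\beta$-Ginibre network and every determinantal network with a nonnegative radially decreasing kernel.

\subsection{Prior work}
The success probability was expressed by integrals of infinite sums and products for Ginibre networks in \cite{MS14,DZH}, and by series of multiple integrals for general DPPs in \cite{LBDA}. These papers observe \eqref{headline} numerically. We know of no earlier proof for any of these models. Monotonicity in $\beta$ does not appear to offer one, since numerical results indicate that it can fail at high thresholds \cite{MStut}. The gain at $0$ was introduced in \cite{GuoH,H14}, and conditions for the tail asymptotics of \cite{GH} were given in \cite{MS17}.

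General orderings of point processes are developed in \cite{BY,LT}. They compare the interference at a fixed location. Since the Laplace transform of that interference is {\em smaller} for a DPP than for the PPP, they point in the direction opposite to \eqref{headline}.

At the upper edge of the band, \cite{GMS} relates the coverage of perturbed lattices to lattice energies. The universal optimality of the triangular lattice, announced in \cite{OAI}, concerns the mean interference at a BS. It gives no upper bound on the EFIR, which involves a negative moment of that interference.

Three of our tools have known origins. Definition~\ref{def:rep} extends the idea behind the $J$-function of \cite{LB}. Lemma~\ref{lem:refl} is a two-point rearrangement inequality of the type used in \cite{BS}. Lemma~\ref{lem:gauss} is a variable-scale version of the Gaussian positivity bound used for energy minimization in \cite{CC}.

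\subsection{Contributions}
\begin{itemize}
\item We introduce the {\em weighted cell function} and show that it obeys an exact identity for every stationary point process (Theorem~\ref{thm:identity}).
\item We define {\em radial repulsion} and prove that it makes the PPP a lower bound on the success probability, the ergodic rate and the moments of the meta distribution. Radial attraction makes it an upper bound (Theorem~\ref{thm:main}). The SIR comparisons extend to multi-tier networks with shadowing.
\item We prove that the $\beta$-Ginibre process and all DPPs with a nonnegative radially decreasing kernel are radially repulsive, and that the Thomas and Mat\'ern cluster processes are radially attractive (Theorems~\ref{thm:dpp} and~\ref{thm:cluster}).
\item We show that for $\alpha>4$ a DPP can fall below the lower edge of the band, and that at light load a Cox process can exceed the upper edge (Theorem~\ref{thm:counter}).
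\item We give an upper bound on $G_\infty$ for all stationary point processes, which is close to the value of the triangular lattice at common path loss exponents (Theorem~\ref{thm:ceiling}).
\end{itemize}

\section{System Model}
The BSs form a simple, almost surely nonempty, stationary point process $\Phi\subset\R^2$ of intensity $\lambda\in(0,\infty)$. The user at the origin $o$ is served by the nearest BS $x_0$, at distance $R=\|x_0\|$. As in \cite{GH}, the relative distance process (RDP) is $\calR\triangleq\{R/\|x\|\colon x\in\Phi\setminus\{x_0\}\}$. With noise power $N_0\geq0$ and $\alpha=2/\delta>2$,
\begin{equation}
\sinr=\frac{h_0}{X},\qquad X\triangleq N_0R^\alpha+\sum_{y\in\calR}h_yy^\alpha ,
\end{equation}
and $\ps(\theta)\triangleq\P(\sinr>\theta)$. The fading variables are independent of each other and of $\Phi$, and they have mean $1$. Those of the interferers are distributed as $h$, with Laplace transform $\calL_h$. The law of $h_0$ may be different. Except in Corollary~\ref{cor:metrics}, we take $N_0=0$, so that rescaling $\Phi$ has no effect.

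Let $\E_o$ and $\E^!_o$ be the Palm and reduced Palm expectations, and let $\E^!_y$ be obtained from $\E^!_o$ by translation. With $I_\infty\triangleq\sum_{x\in\Phi}h_x\|x\|^{-\alpha}$,
\[
\misr\triangleq\E\sum_{y\in\calR}y^\alpha,\qquad
\efir\triangleq\left(\lambda\pi\,\E(h^\delta)\,\E^!_o(I_\infty^{-\delta})\right)^{1/\delta}.
\]
For the PPP these equal $2/(\alpha-2)$ and $(\sinc\delta)^{1/\delta}$, where $\sinc\delta=\sin(\pi\delta)/(\pi\delta)$ \cite{GH}. We set $G_0\triangleq\misr_{\rm PPP}/\misr$ and $G_\infty\triangleq\efir/\efir_{\rm PPP}$.

{\em Further notation:} $b(o,r)$ is the open disk of radius $r$. The words increasing and decreasing are used in the weak sense. A function on $\R^2$ is {\em radially decreasing} if it is a decreasing function of $\|x\|$. A {\em profile} is a radially decreasing $g\colon\R^2\to[0,1]$ with $0<\int g<\infty$. We write
\[
L(g)\triangleq\E\prod_{x\in\Phi}(1-g(x)),\qquad L^!_y(g)\triangleq\E^!_y\prod_{x\in\Phi}(1-g(x)),
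\]
and $L^!(\rho;g)$ is the average of $L^!_y(g)$ over the circle $\|y\|=\rho$, for $\rho\geq0$.

\section{The Weighted Cell Function}
\subsection{Definition}
\begin{definition}[Weighted cell function]
Let $Z\geq0$ be a random variable with $0<\E(Z^2)<\infty$, and let $g_r(x)\triangleq\P(Z>\|x\|/r)$. The {\em weighted cell function} of $\Phi$ is
\[
A(z)\triangleq2\pi\lambda\int_0^\infty rL^!(rz;g_r)\,\dd r,\qquad z\geq0 .
\]
\end{definition}
Each $g_r$ is a profile, with $\int g_r=\pi r^2\E(Z^2)$. To interpret $A$, give the BSs iid weights $Z_x$ distributed as $Z$, and assign each location $u$ to the BS that minimizes $\|x-u\|/Z_x$. Then $z^2A(z)/\lambda$ is the mean cell area of a typical BS whose own weight is set to $z>0$.

\subsection{An identity for stationary point processes}
The next result expresses the fact that the weighted cells tile the plane.
\begin{theorem}
\label{thm:identity}
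Let $R_Z\triangleq\min_{x\in\Phi}\|x\|/Z_x$. Then $\P(R_Z\geq r)=L(g_r)$, and for every measurable $q\geq0$,
\begin{equation}
\E\, q(R_Z)=2\pi\lambda\int_0^\infty r\,q(r)\,\E\left[Z^2L^!(rZ;g_r)\right]\dd r .
\label{identity}
\end{equation}
In particular, $\E[Z^2A(Z)]=1$.
\end{theorem}
\begin{IEEEproof}
The mean number of BSs with $\|x\|/Z_x<r$ is $\lambda\int g_r<\infty$. Since $\Phi$ is almost surely infinite, some weight is positive. Hence the minimum is finite and attained. The locations at which two given BSs with positive weights tie form a circle or a line. By stationarity, the origin lies on one of these countably many null sets with probability zero, so the minimizer is unique.

Given $\Phi$, the event $\|x\|/Z_x\geq r$ has probability $1-g_r(x)$, independently over $x$. This gives $\P(R_Z\geq r)=L(g_r)$. Summing over the candidates $y$ for the minimizer and applying the Campbell--Mecke theorem,
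\[
\E\, q(R_Z)=\lambda\,\E\left[\one(Z>0)\int_{\R^2}q(\|y\|/Z)\,L^!_y\big(g_{\|y\|/Z}\big)\,\dd y\right].
\]
Polar coordinates and the substitution $\|y\|=rZ$ yield \eqref{identity}.
\end{IEEEproof}

\subsection{Connection to the SIR}
We call $f\colon[0,1]\to[0,1]$ {\em admissible} if it is continuous and decreasing and
\[
c_f\triangleq1+2\int_0^1(1-f(y))y^{-3}\,\dd y<\infty .
\]
For example, $f(y)=\calL_h(sy^\alpha)$ is admissible for $s>0$, because $1-f(y)\leq sy^\alpha$.

\begin{lemma}
\label{lem:rep}
The following hold for every stationary $\Phi$.
\begin{enumerate}
\item[(a)] Let $f$ be admissible, and let $Z\geq1$ have the cdf $\P(Z\leq t)=f(1/t)$, $t\geq1$. Then $\E(Z^2)=c_f$ and
\begin{equation}
\E\Big[q(R)\prod_{y\in\calR}f(y)\Big]=2\pi\lambda\int_0^\infty r\,q(r)L^!(r;g_r)\,\dd r .
\label{pgfl}
\end{equation}
In particular, $\E\prod_{y\in\calR}f(y)=A(1)$.
\item[(b)] If $Z\equiv1$, then $\misr+1=\alpha\int_1^\infty t^{1-\alpha}A(t)\,\dd t$.
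\item[(c)] If $\P(Z\leq t)=\calL_h(t^{-\alpha})$ for $t>0$, then $G_\infty^\delta=\E(Z^2)A(0)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The value of $\E(Z^2)$ follows from $\E(Z^2)=\int_0^\infty2t\,\P(Z>t)\dd t$. For $y\in\Phi$, the product $\prod_{x\neq y}(1-g_{\|y\|}(x))$ vanishes unless $y=x_0$, in which case it is the product of $f$ over $\calR$. Multiply by $q(\|y\|)$, sum over $y\in\Phi$, and apply the Campbell--Mecke theorem, as in \cite[Lemma~3]{GH}.

(b) For $t\geq1$, a BS $y$ satisfies $\|y\|\leq tR$ exactly when $b(o,\|y\|/t)$ contains no other BS. The mean number of such BSs is therefore $\lambda\int L^!_y(g_{\|y\|/t})\dd y=t^2A(t)$. Now sum $(R/\|y\|)^\alpha=\alpha\int_1^\infty t^{-\alpha-1}\one(\|y\|\leq tR)\dd t$ over $y\in\Phi$.

(c) Here $\E(Z^2)=\Gamma(1-\delta)\E(h^\delta)$ and $L^!(0;g_r)=\E^!_o\exp(-r^\alpha I_\infty)$. Hence
\[
A(0)=\lambda\pi\,\Gamma(1+\delta)\,\E^!_o(I_\infty^{-\delta}),
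\]
and the claim follows from $\Gamma(1+\delta)\Gamma(1-\delta)=1/\sinc\delta$.
\end{IEEEproof}

For the PPP, $A$ is constant by Slivnyak's theorem. Theorem~\ref{thm:identity} then gives $A(1)=1/c_f$, which contains \eqref{ppp}. In general, the Poisson value is an average of $A$ over $[1,\infty)$, while the true value is $A(1)$.

\section{Radial Repulsion and the Comparison with the PPP}
\subsection{Definition}
\begin{definition}[Radial repulsion and attraction]
\label{def:rep}
$\Phi$ is {\em radially repulsive} if, for every profile $g$, the function $\rho\mapsto L^!(\rho;g)$ is decreasing on $[0,\infty)$ and tends to $L(g)$ as $\rho\to\infty$. It is {\em radially attractive} if this function is increasing and has the same limit. Either property is {\em strict} if $L^!(\rho;g)\neq L(g)$ whenever $\lambda\int g<1$ and $g>0$ on $b(o,\rho)$.
\end{definition}
When $g$ is the indicator of a disk, radial repulsion says that a BS is more effective at keeping other BSs out of the disk the closer it is to the center. The definition involves neither the path loss nor the fading.

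\subsection{The comparison theorem}
\begin{theorem}
\label{thm:main}
Let $\Phi$ be radially repulsive. For every admissible $f$ and every decreasing $q\colon(0,\infty)\to(0,1]$,
\begin{equation}
\E\Big[q(R)\prod_{y\in\calR}f(y)\Big]\geq2\pi\lambda\int_0^\infty r\,q(r)e^{-\pi\lambda c_fr^2}\,\dd r ,
\label{main}
\end{equation}
where the right side is the value for the PPP of intensity $\lambda$. Moreover, $G_0\geq1$, and $G_\infty\geq1$ for arbitrary fading.

If the repulsion is strict, then $G_0>1$ and $G_\infty>1$, and \eqref{main} is strict whenever $f<1$ on $(0,1]$. For radially attractive processes, the same statements hold with the comparisons reversed.
\end{theorem}
\begin{IEEEproof}
For a profile $g$ and $0<t<1$, the Campbell--Mecke theorem and $L^!\geq L$ give
\[
\frac{\dd}{\dd t}L(tg)=-\lambda\int g(y)L^!(\|y\|;tg)\,\dd y\leq-\lambda L(tg)\int g .
\]
Differentiation under the expectation is permitted because $\E\sum_xg(x)<\infty$. It follows that $L(g)\leq\exp(-\lambda\int g)$.

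Take $Z$ as in Lemma~\ref{lem:rep}(a). Then
\begin{align*}
c_f\,\E\Big[q(R)\prod_{y\in\calR}f(y)\Big]
&=2\pi\lambda\int_0^\infty r\,q(r)\,\E\left[Z^2L^!(r;g_r)\right]\dd r\\
&\stackrel{(a)}{\geq}2\pi\lambda\int_0^\infty r\,q(r)\,\E\left[Z^2L^!(rZ;g_r)\right]\dd r\\
&\stackrel{(b)}{=}\E\,q(R_Z)\\
&\stackrel{(c)}{\geq}2\pi\lambda c_f\int_0^\infty r\,q(r)e^{-\pi\lambda c_fr^2}\,\dd r .
\end{align*}
Here $(a)$ uses $Z\geq1$ and radial repulsion, and $(b)$ is Theorem~\ref{thm:identity}. Step $(c)$ holds because $q$ is decreasing and $\P(R_Z\geq r)=L(g_r)\leq e^{-\pi\lambda c_fr^2}$. For the PPP, all steps are equalities.

Suppose the repulsion is strict and $f<1$ on $(0,1]$, so that $Z$ is unbounded. For every $r$ with $\pi\lambda c_fr^2<1$ we have $L^!(r;g_r)>L(g_r)=\lim_{z\to\infty}L^!(rz;g_r)$. Hence $(a)$ is strict.

With $Z$ as in Lemma~\ref{lem:rep}(c), $G_\infty^\delta=\E[Z^2A(0)]\geq\E[Z^2A(Z)]=1$. This $Z$ is also unbounded, so strictness follows in the same way.

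With $Z\equiv1$, we have $A(t)\leq A(1)=1$ for $t\geq1$. Lemma~\ref{lem:rep}(b) gives $\misr\leq2/(\alpha-2)$. In the strict case, $A(t)\to2\pi\lambda\int rL(g_r)\dd r<A(1)$ as $t\to\infty$, so this inequality is strict too.

Under radial attraction, each comparison above is reversed.
\end{IEEEproof}

\begin{corollary}[Coverage, rate and reliability]
\label{cor:metrics}
Let $\Phi$ be strictly radially repulsive. For all $\alpha>2$, all $N_0\geq0$ and arbitrary fading on the interfering links, the following are strictly larger than for the PPP of the same intensity:
\begin{enumerate}
\item[(a)] $\ps(\theta)$ for every $\theta>0$, if $h_0$ is exponential or the product of an exponential and an independent positive random variable;
\item[(b)] the ergodic rate $\E\log(1+\sinr)$, for every distribution of $h_0$;
\item[(c)] every positive moment of $\P(\sinr>\theta\mid\Phi)$, for every $\theta>0$, if $h_0$ is exponential.
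\end{enumerate}
If $\Phi$ is strictly radially attractive, they are strictly smaller.
\end{corollary}
\begin{IEEEproof}
With $q(r)=e^{-sN_0r^\alpha}$ and $f(y)=\calL_h(sy^\alpha)$, the left side of \eqref{main} is $\E e^{-sX}$. So this Laplace transform is strictly ordered for every $s>0$.

In (a), $\P(h_0>x)=\E e^{-xV}$ for a positive random variable $V$, and hence $\ps(\theta)=\E e^{-\theta VX}$ with $V$ independent of $X$. Part (b) follows from
\[
\log(1+h_0/X)=\int_0^\infty e^{-sX}\big(1-e^{-sh_0}\big)\frac{\dd s}{s}
\]
and the finiteness of the Poisson rate. For (c), take $s=\theta$ and raise $q$ and $f$ to the required power, which preserves admissibility.
\end{IEEEproof}

\subsection{Multi-tier networks and shadowing}
\begin{corollary}
\label{cor:hetnet}
Let $\Phi_1,\ldots,\Phi_J$ be independent and radially repulsive. Let the BSs have independent long-term gains $P_x>0$ (transmit power times shadowing), whose law depends only on the tier and satisfies $\E(P_x^\delta)<\infty$. Let the user be served by the BS with the largest $P_x\|x\|^{-\alpha}$, and form $\calR$ from the effective distances $\|x\|P_x^{-1/\alpha}$. Then
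\[
\E\prod_{y\in\calR}f(y)\geq 1/c_f
\]
for every admissible $f$. Hence, for $N_0=0$, the quantities in Corollary~\ref{cor:metrics} are at least their single-tier Poisson values. If all tiers are radially attractive, they are at most those values.
\end{corollary}
\begin{IEEEproof}
Take $Z$ as in Lemma~\ref{lem:rep}(a), and let $w_j$ be independent of $Z$ and distributed as $P_x^{1/\alpha}$ in tier $j$. Put $g_{j,r}(x)=\P(w_jZ>\|x\|/r)$. The proof of Theorem~\ref{thm:identity}, with the weights $P_x^{1/\alpha}Z_x$, gives
\[
1=\sum_{j=1}^J2\pi\lambda_j\int_0^\infty r\,\E\left[w_j^2Z^2L^!_j(rw_jZ;g_{j,r})\right]\prod_{i\neq j}L_i(g_{i,r})\,\dd r ,
\]
where the index on $L$ and $L^!$ denotes the tier. By the proof of Lemma~\ref{lem:rep}(a), $\E\prod_{y\in\calR} f(y)$ is the same sum with the bracket replaced by $w_j^2L^!_j(rw_j;g_{j,r})$. Since $Z\geq1$ and $\E(Z^2)=c_f$, the claim follows term by term.
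\end{IEEEproof}

\section{Examples}
\subsection{Determinantal point processes}
We consider two families of stationary DPPs.
\begin{itemize}
\item {\em Translation-invariant kernels:} $K(x,y)=k(x-y)$, with $k$ continuous, integrable and radial. The DPP exists if the Fourier transform of $k$ takes values in $[0,1]$, and then $\lambda=k(o)$ \cite{LMR}.
\item {\em The $\beta$-Ginibre process,} $0<\beta\leq1$: identifying $\R^2$ with $\mathbb C$, and up to scaling, $K(x,y)=\frac\beta\pi\exp(x\bar y-|x|^2/2-|y|^2/2)$ and $\lambda=\beta/\pi$.
\end{itemize}
Let $\|K\|\leq1$ be the operator norm on $L^2(\R^2)$, which equals $\beta$ for the $\beta$-Ginibre process. Define $\nu$ by $\nu(x-y)\triangleq|K(x,y)|^2/\lambda$. It is continuous, with $\nu(o)>0$. Also $\int\nu\leq\|K\|$, by Plancherel's theorem in the first family and by direct integration in the second.

We use two facts from \cite{ST}. First, $L(g)=\det(I-B)$, where $B\triangleq\sqrt g\,K\sqrt g$ is a positive operator with trace $\lambda\int g$. (This extends from compactly supported to integrable $g$ by truncation.) Second, under $\P^!_y$ the process is determinantal with kernel $K(u,u')-K(u,y)K(y,u')/\lambda$. In particular, its intensity is at most $\lambda$.

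\begin{lemma}
\label{lem:series}
If $\|B\|<1$, then
\begin{equation}
L^!_y(g)=L(g)\Big(1+\frac1\lambda\sum_{n=1}^\infty T_n(y)\Big),
\label{series}
\end{equation}
where
\[
T_n(y)\triangleq\int_{(\R^2)^n}K(y,z_1)g(z_1)K(z_1,z_2)\cdots g(z_n)K(z_n,y)\,\dd z_1\cdots\dd z_n .
\]
Moreover, $T_1=\lambda\,\nu*g$ and $0\leq T_n\leq\|B\|^{n-1}T_1$.
\end{lemma}
\begin{IEEEproof}
Let $v=\sqrt g\,K(\cdot,y)$. By the formula for a rank-one perturbation of a determinant,
\[
L^!_y(g)=\det\big(I-B+\lambda^{-1}vv^*\big)=\det(I-B)\big(1+\lambda^{-1}\langle v,(I-B)^{-1}v\rangle\big).
\]
Expand the inverse in a geometric series and note that $T_n(y)=\langle v,B^{n-1}v\rangle$.
\end{IEEEproof}

\begin{lemma}[Reflection]
\label{lem:refl}
Let $k\geq0$ be integrable and radially decreasing.
\begin{enumerate}
\item[(a)] If $g\geq0$ is bounded and radially decreasing, so is $k*g$.
\item[(b)] If $k$ is bounded, $K(x,y)=k(x-y)$ and $g$ is a profile, then every $T_n$ is radially decreasing.
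\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Both functions are radial. Let $y=(\rho,0)$ and $y'=(\rho',0)$ with $0\leq\rho<\rho'$. Let $z\mapsto z'$ be the reflection that exchanges them, and let $H$ be the open half-plane bounded by the mirror line that contains $y$ and $o$. For $u,z\in H$ we have $\|u-z\|\leq\|u-z'\|$ and $\|z\|\leq\|z'\|$, so
\begin{equation}
k(u-z)\geq k(u-z'),\qquad g(z)\geq g(z') .
\label{mirror}
\end{equation}
Part (a) follows from
\[
(k*g)(y)-(k*g)(y')=\int_H\big(k(y-z)-k(y-z')\big)\big(g(z)-g(z')\big)\,\dd z .
\]
For (b), define for $u,z\in H$
\[
\mathbf K(u,z)=\begin{pmatrix}k(u-z)&k(u-z')\\k(u-z')&k(u-z)\end{pmatrix},\qquad
\mathbf G(z)=\begin{pmatrix}g(z)&0\\0&g(z')\end{pmatrix},
\]
and let
\[
\mathbf M=\int_{H^n}\mathbf K(y,z_1)\mathbf G(z_1)\mathbf K(z_1,z_2)\cdots\mathbf G(z_n)\mathbf K(z_n,y)\,\dd z_1\cdots\dd z_n .
\]
The matrix product sums over the choice of $z_i$ or $z_i'$ for each $i$. Therefore $T_n(y)=\mathbf M_{11}$ and $T_n(y')=\mathbf M_{22}$.

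Let $\mathbf U=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, so that $\mathbf U^2$ is the identity. The matrix $\mathbf{UKU}$ is diagonal with entries $k(u-z)\pm k(u-z')$, and the entries of $\mathbf{UGU}$ are $(g(z)\pm g(z'))/2$. By \eqref{mirror}, all of them are nonnegative. Hence $\mathbf{UMU}$ has nonnegative entries, and
\[
T_n(y)-T_n(y')=(\mathbf{UMU})_{12}+(\mathbf{UMU})_{21}\geq0 .
\]
\end{IEEEproof}

\begin{theorem}
\label{thm:dpp}
The following processes are strictly radially repulsive:
\begin{enumerate}
\item[(a)] every DPP with kernel $k(x-y)$, where $k$ is nonnegative and radially decreasing;
\item[(b)] the $\beta$-Ginibre process, for every $\beta\in(0,1]$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
We first show that each $T_n$ is radially decreasing. In case (a) this is Lemma~\ref{lem:refl}.

In case (b), $K(x,y)=\beta\sum_{j\geq0}\varphi_j(x)\overline{\varphi_j(y)}$ with $\varphi_j(x)=x^je^{-|x|^2/2}/\sqrt{\pi j!}$. Since $g$ is radial, $\int g\,\varphi_i\overline{\varphi_j}=0$ for $i\neq j$, as in \cite{Kostlan}. The diagonal terms are $a_j\triangleq\int g|\varphi_j|^2=\E\, g(\sqrt{Y_j})$, where $Y_j$ is gamma distributed with shape $j+1$ and unit scale. As $Y_j$ increases stochastically with $j$, the sequence $(a_j)$ is decreasing. Now
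\[
T_n(y)=\frac{\beta^{n+1}}{\pi}\sum_{j=0}^\infty a_j^n\,e^{-|y|^2}\frac{|y|^{2j}}{j!}
\]
is the expectation of a decreasing function of a Poisson variable with mean $|y|^2$. Hence it decreases in $|y|$.

Suppose that $\sup g<1$, so that $\|B\|<1$. By Lemma~\ref{lem:series}, $L^!_y(g)$ is radially decreasing in $y$, and
\begin{equation}
L(g)\,(\nu*g)(y)\leq L^!_y(g)-L(g)\leq L(g)\,\frac{(\nu*g)(y)}{1-\|B\|}.
\label{sandwich}
\end{equation}
Since $\nu$ is integrable and $g$ vanishes at infinity, $L^!_y(g)\to L(g)$ as $\|y\|\to\infty$.

For a general profile, apply this to $tg$ and let $t\uparrow1$. The Palm intensity is at most $\lambda$, so $|L^!_y(g)-L^!_y(tg)|\leq(1-t)\lambda\int g$ uniformly in $y$, and the same bound holds for $L$. The monotonicity, the limit at infinity and the left inequality in \eqref{sandwich} therefore carry over to $g$.

Finally, if $\lambda\int g<1$, then $L(g)\geq1-\lambda\int g>0$. If $g>0$ on $b(o,\|y\|)$, then $(\nu*g)(y)>0$, because $\nu$ is positive near $o$. This proves strictness.
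\end{IEEEproof}
Case (a) includes the Gauss, Cauchy and Whittle--Mat\'ern models of \cite{LMR} for all admissible parameters. The first two were fitted to BS data in \cite{LBDA}.

For moderate repulsion, Theorem~\ref{thm:identity} also confines the entire SIR distribution between two horizontal shifts of the Poisson curve.
\begin{corollary}[Uniform bound on the gain]
For the DPPs in Theorem~\ref{thm:dpp} with Rayleigh fading and $\|K\|\leq\beta<\delta$,
\[
1<G(\theta)\leq\frac{\delta}{\delta-\beta}\qquad\text{for all }\theta>0 .
\]
\end{corollary}
\begin{IEEEproof}
The lower bound is \eqref{headline}. For the upper bound, take $f(y)=1/(1+\theta y^\alpha)$ in Lemma~\ref{lem:rep}(a). Then $A(1)=\ps(\theta)$, $\E(Z^2)=c(\theta)$ and $\P(Z=1)=1/(1+\theta)$.

By \eqref{sandwich} and $\int\nu\leq\beta$, we have $L\leq L^!_y\leq L/(1-\beta)$, and so $A(z)\geq(1-\beta)A(1)$ for all $z$. Theorem~\ref{thm:identity} now gives
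\[
\frac1{\ps(\theta)}\geq c(\theta)-\beta\Big(c(\theta)-\frac1{1+\theta}\Big)
\stackrel{(a)}{=}c(\theta)-\frac\beta\delta\,\theta c'(\theta)
\stackrel{(b)}{\geq}c\big((1-\beta/\delta)\theta\big).
\]
For $(a)$, substitute $t=\theta^{1/\alpha}u$ in \eqref{ppp} and differentiate. Step $(b)$ holds because $c$ is concave. Thus $\ps(\theta)\leq\psppp((1-\beta/\delta)\theta)$.
\end{IEEEproof}

\subsection{Poisson cluster processes}
In a Neyman--Scott process, each point of a stationary PPP is replaced by an independent cluster. The cluster size has the generating function $Q$ and a finite mean. The cluster points are displaced from their parent independently, with density $k$.
\begin{theorem}
\label{thm:cluster}
If $k$ is radially decreasing and a cluster has at least two points with positive probability, the Neyman--Scott process is strictly radially attractive. This includes all Thomas and Mat\'ern cluster processes.
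\end{theorem}
\begin{IEEEproof}
Under $\P^!_y$, the process is the union of an independent copy of $\Phi$ and the other points of the cluster of $y$ \cite{CSKM}. The parent of that cluster has the density $k(y-\cdot)$, and the number of other points has the generating function $Q'/Q'(1)$. Hence
\[
L^!_y(g)=L(g)\big(1-(k*\chi)(y)\big),\qquad\chi\triangleq1-\frac{Q'(1-k*g)}{Q'(1)} .
\]
By Lemma~\ref{lem:refl}(a), $k*g$ is radially decreasing. It is also continuous and vanishes at infinity. Since $Q'$ is continuous and strictly increasing on $[0,1]$, the same three properties hold for $\chi$, and then for $k*\chi$. This proves radial attraction.

The density $k$ is positive near $o$. If $g>0$ on $b(o,\|y\|)$, it follows that $k*g$ and $\chi$ are positive near $y$, and so $(k*\chi)(y)>0$. Together with $L(g)\geq1-\lambda\int g$, this gives strictness.
\end{IEEEproof}

\section{Counterexamples}
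In this section we show that the monotonicity of the kernel cannot be dropped from Theorem~\ref{thm:dpp}, and that the triangular lattice is not always the best deployment. All links are Rayleigh faded. At {\em load} $p\in(0,1]$, each interferer is active independently with probability $p$, as under random frequency reuse \cite{ABG}. Let
\[
\gamma_r(x)\triangleq\frac1{1+(\|x\|/r)^\alpha},\qquad\gamma\triangleq\gamma_1,\qquad a\triangleq\int\gamma=\frac{\pi}{\sinc\delta}.
\]

\subsection{The tail constant and its perturbation}
We need the following version of \cite[Thm.~4]{GH}.
\begin{lemma}
\label{lem:tail}
Let $\Phi$ be one of the DPPs of Sec.~V, a stationary lattice, or a stationary Cox process whose intensity is bounded below by a positive constant. At load $p$,
\[
\lim_{\theta\to\infty}\theta^\delta\ps(\theta)=C_p(\Phi)\triangleq2\pi\lambda\int_0^\infty rL^!_o(p\gamma_r)\,\dd r .
\]
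Here the kernel of the DPP need not be radially decreasing.
\end{lemma}
\begin{IEEEproof}
Apply the Campbell--Mecke theorem and write the serving BS as $y=\theta^{-1/\alpha}v$. This gives
\[
\theta^\delta\ps(\theta)=\lambda\int_{\R^2}\E^!_o\prod_{x\in\Phi}\one(\|x+y\|\geq\|y\|)\big(1-p\gamma_{\|v\|}(x+y)\big)\,\dd v .
\]
Since $\sum_x\|x\|^{-\alpha}<\infty$ almost surely under $\P^!_o$, the integrand tends to $L^!_o(p\gamma_{\|v\|})$.

The integrand is at most $L^!_y(p\gamma_{\|v\|})\leq c_1e^{-c_2\|v\|^2}$, with positive constants that do not depend on $y$. For a DPP this follows from $L^!_y(g)\leq\exp(1-\lambda\int g)$, which is the bound of the determinant by the exponential of the trace. For the Cox process it follows from the lower bound on the intensity. For a lattice it follows from $\gamma_r\geq1/2$ on $b(o,r)$. Dominated convergence completes the proof.
\end{IEEEproof}
For the PPP, $C_1=\pi/a$. Small deviations from it are governed by the linear functional
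\[
D[\nu]\triangleq\int_0^\infty re^{-ar^2}\left(\int\gamma_r\nu-\frac12\iint\gamma_r(x)\gamma_r(y)\nu(x-y)\,\dd x\,\dd y\right)\dd r .
\]
It is bounded by a constant times $\|\nu\|_\infty$, and also by a constant times $\|\nu\|_1$. Since $\int\gamma_r=ar^2$, we have $D[1]=0$.

Write the Fourier transform of $\gamma$ as $\hat\gamma(\|\xi\|)$. For $\|\xi\|=t$, let
\begin{equation}
W(t)\triangleq D[\cos(\xi\cdot x)]=\int_0^\infty re^{-ar^2}\Big(r^2\hat\gamma(rt)-\tfrac12r^4\hat\gamma(rt)^2\Big)\dd r .
\label{W}
\end{equation}

\begin{lemma}
\label{lem:W}
If $\alpha>4$, then $W(t)<0$ for all sufficiently large $t$.
\end{lemma}
\begin{IEEEproof}
The derivatives of $\gamma$ of order $j\geq1$ are $O(\|x\|^{\alpha-j})$ near $o$ and $O(\|x\|^{-\alpha-j})$ at infinity. Since $\alpha>4$, it follows that $\gamma$ is four times continuously differentiable, with $\Delta\gamma(o)=\Delta^2\gamma(o)=0$. It also follows that the distribution $\Delta^3\gamma$ is a function in $L^\eta$ for some $\eta\in(1,2]$.

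By the Hausdorff--Young inequality, $\|\xi\|^6\hat\gamma$ lies in the dual space of $L^\eta$. As $\|\xi\|^{-2}\one(\|\xi\|>1)\in L^\eta$, H\"older's inequality gives $\int_0^\infty s^5|\hat\gamma(s)|\dd s<\infty$. Fourier inversion at $o$ then yields
\[
\int_0^\infty s^3\hat\gamma(s)\,\dd s=\int_0^\infty s^5\hat\gamma(s)\,\dd s=0 .
\]
Substituting $s=rt$ in \eqref{W} and using the first of these identities,
\[
t^6W(t)=\int_0^\infty s^3\hat\gamma(s)\,t^2\big(e^{-as^2/t^2}-1\big)\dd s-\frac12\int_0^\infty s^5\hat\gamma(s)^2e^{-as^2/t^2}\dd s .
\]
By dominated convergence, the first term tends to $-a\int s^5\hat\gamma(s)\dd s=0$. Hence $t^6W(t)\to-\frac12\int s^5\hat\gamma(s)^2\dd s<0$.
\end{IEEEproof}

\subsection{Networks outside the band}
\begin{theorem}
\label{thm:counter}
Let $\alpha>4$.
\begin{enumerate}
\item[(a)] There is a motion-invariant DPP with a smooth positive kernel such that, at full load, $\ps(\theta)<\psppp(\theta)$ for all sufficiently large $\theta$.
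\item[(b)] For every sufficiently small load $p$, there is a stationary Cox process whose success probability exceeds that of the triangular lattice at the same load for all sufficiently large $\theta$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Fix $t$ with $W(t)<0$. By Lemma~\ref{lem:tail}, it suffices to compare the constants $C_p$.

(a) Let $j(x)=J_0(t\|x\|)$ be the average of $\cos(\xi\cdot x)$ over the circle $\|\xi\|=t$. Then $D[j]=W(t)$, and for a small $u\in(0,1/2)$,
\[
D[(1-u+uj)^2]=2u(1-u)W(t)+u^2D[j^2]<0 .
\]
By dominated convergence, there is an $\ell$ such that $k_1(x)=e^{-\|x\|^2/\ell^2}(1-u+uj(x))$ satisfies $D[k_1^2]<0$. The function $k_1$ is smooth, positive, radial and positive definite, with $k_1(o)=1$. The same holds for
\[
k(x)=\epsilon k_1(x)+(1-\epsilon)e^{-\|x\|^2/\epsilon^4}.
\]
Since $\|K\|\leq\int k=O(\epsilon)$, this kernel defines a DPP with $\lambda=1$ for small $\epsilon$. For $\nu=k^2$ we have $\|\nu-\epsilon^2k_1^2\|_1=O(\epsilon^4)$.

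Take $g=\gamma_r$. Then $\|B\|=O(\epsilon)$, $\tr B=ar^2$, and
\[
\tr B^2=\iint\gamma_r(x)\gamma_r(y)\nu(x-y)\,\dd x\,\dd y=O(\epsilon^2r^2),
\]
with constants independent of $r$. From $\log L(\gamma_r)=-\sum_{n\geq1}\tr(B^n)/n$, in which all traces are nonnegative, we obtain
\[
L(\gamma_r)=e^{-ar^2}\Big(1-\tfrac12\tr B^2+O\big(\epsilon^3(1+r^4)\big)\Big).
\]
Lemma~\ref{lem:series} gives $L^!_o(\gamma_r)=L(\gamma_r)\big(1+\int\gamma_r\nu+O(\epsilon^3)\big)$. Multiplying and integrating over $r$,
\[
C_1=\frac\pi a+2\pi D[\nu]+O(\epsilon^3)=\frac\pi a+2\pi\epsilon^2D[k_1^2]+O(\epsilon^3).
\]
For small $\epsilon$ this is less than the Poisson value $\pi/a$.

(b) Let $\Phi$ be the Cox process with intensity $p^{-1}(1+\epsilon\cos(\xi\cdot x+U))$, where $\|\xi\|=t$, $0<\epsilon\leq1/2$, and $U$ is uniform on $[0,2\pi]$. Applying Slivnyak's theorem conditionally on $U$,
\begin{align*}
p\,C_p(\Phi)&=2\pi\int_0^\infty re^{-ar^2}\,\E\Big[(1+\epsilon\cos U)\,e^{-\epsilon r^2\hat\gamma(rt)\cos U}\Big]\dd r\\
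&=\frac\pi a-\pi\epsilon^2W(t)+O(\epsilon^3).
\end{align*}
The expansion is justified by $|\hat\gamma|\leq a$. Fix $\epsilon$ so that this value, which does not depend on $p$, exceeds $\pi/a$.

Let $\Lambda$ be the triangular lattice of unit density. By convergence of Riemann sums, $r^{-2}\sum_{x\in\Lambda\setminus\{o\}}\gamma_r(x)\to a$ as $r\to\infty$. So for every $a'\in(0,a)$ there is an $M$ with $\sum_{x\in\Lambda\setminus\{o\}}\gamma_r(x)\geq a'r^2-M$ for all $r$. Then
\[
p\,C_p(\Lambda)\leq2\pi p\int_0^\infty re^{-p(a'r^2-M)}\,\dd r=\frac{\pi e^{pM}}{a'} .
\]
Hence $\limsup_{p\to0}p\,C_p(\Lambda)\leq\pi/a$, and $C_p(\Phi)>C_p(\Lambda)$ for small $p$.
\end{IEEEproof}
{\em Remark.} At $p=1$, the Cox process in (b) has $G_\infty>1$. So clustering alone does not make the PPP an upper bound either.

\section{A Universal Bound on the Gain at $\infty$}
We now bound the EFIR of an arbitrary stationary deployment. Since the EFIR is scale invariant, a competitor of the lattice may use very different BS spacings in different regions. The next lemma therefore lets every BS have its own scale.

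\begin{lemma}
\label{lem:gauss}
Let $(\sigma_x)_{x\in\Phi}$ be bounded positive marks, jointly stationary with $\Phi$ and possibly dependent on it, and let $s=\pi\lambda\E_o(\sigma_o)$. For every $\kappa>0$,
\[
\pi\lambda\,\E_o\Big[\sigma_o\sum_{y\in\Phi\setminus\{o\}}e^{-\kappa\|y\|^2/\sigma_o}\Big]\geq\frac{s^2}{\kappa}-s .
\]
\end{lemma}
\begin{IEEEproof}
Let $F=\sum_{x\in\Phi}\exp(-2\kappa\|x\|^2/\sigma_x)$ and $\bar\sigma_y=(\sigma_o+\sigma_y)/2$. The Campbell--Mecke theorem and Gaussian integration give $\E F=s/(2\kappa)$ and
\begin{align*}
\E(F^2)&=\frac{\pi\lambda}{2\kappa}\,\E_o\sum_{y\in\Phi}\frac{\sigma_o\sigma_y}{\sigma_o+\sigma_y}\,e^{-\kappa\|y\|^2/\bar\sigma_y}\\
&\leq\frac{\pi\lambda}{4\kappa}\,\E_o\sum_{y\in\Phi}\bar\sigma_y\,e^{-\kappa\|y\|^2/\bar\sigma_y}\\
&\stackrel{(a)}{\leq}\frac{\pi\lambda}{8\kappa}\,\E_o\sum_{y\in\Phi}\Big(\sigma_oe^{-\kappa\|y\|^2/\sigma_o}+\sigma_ye^{-\kappa\|y\|^2/\sigma_y}\Big)\\
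&\stackrel{(b)}{=}\frac{\pi\lambda}{4\kappa}\,\E_o\Big[\sigma_o\sum_{y\in\Phi}e^{-\kappa\|y\|^2/\sigma_o}\Big].
\end{align*}
Step $(a)$ uses the convexity of $\sigma\mapsto\sigma e^{-\kappa\|y\|^2/\sigma}$. In $(b)$, the roles of $o$ and $y$ are exchanged in the second term by the mass transport principle. The claim follows from $\E(F^2)\geq(\E F)^2$ after subtracting the term $y=o$.
\end{IEEEproof}

\begin{theorem}
\label{thm:ceiling}
Suppose that $\psi(v)\triangleq-\log\calL_h(v^{-1/\delta})$ has the form $\int e^{-\kappa v}m(\dd\kappa)$ for a positive measure $m$ on $(0,\infty)$. Let $S(s)\triangleq\int_{(0,s)}(s/\kappa-1)\,m(\dd\kappa)$. Then, for every stationary $\Phi$,
\begin{equation}
\efir^\delta\leq\frac{\E(h^\delta)}{\Gamma(1+\delta)}\int_0^\infty e^{-S(s)}\,\dd s .
\label{ceiling}
\end{equation}
In particular, without fading and for every $\alpha>2$,
\begin{equation}
\efir\leq\Big(\frac\alpha2-1\Big)\Gamma\Big(1+\frac\alpha2\Big),
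\label{nofading}
\end{equation}
and with Rayleigh fading and $\alpha=4$,
\begin{equation}
\sqrt{\efir}\leq\int_0^\infty\exp\left(-2\int_0^s(s-\kappa)\frac{1-\cos\kappa}{\kappa^2}\,\dd\kappa\right)\dd s .
\label{rayleigh}
\end{equation}
\end{theorem}
\begin{IEEEproof}
For $x\in\Phi$, let $M_x(\sigma)=\sum_{y\neq x}\psi(\|y-x\|^2/\sigma)$. Jensen's inequality gives $\psi(v)\leq v^{-1/\delta}$. So $M_x$ is almost surely finite, continuous and increasing, with $M_x(0+)=0$. For $t>0$, put $\tau_x(t)=\sup\{\sigma\colon M_x(\sigma)\leq t\}>0$.

From $\Gamma(1+\delta)I_\infty^{-\delta}=\int_0^\infty\exp(-\sigma^{1/\delta}I_\infty)\dd\sigma$, averaging over the fading gives
\begin{equation}
\Gamma(1+\delta)\,\E^!_o(I_\infty^{-\delta})=\E_o\int_0^\infty e^{-M_o(\sigma)}\dd\sigma=\int_0^\infty e^{-t}\,\E_o\tau_o(t)\,\dd t .
\label{layer}
\end{equation}
Fix $t$ and $N$, and apply Lemma~\ref{lem:gauss} with $\sigma_x=\min(\tau_x(t),N)$. Since $M_o(\sigma_o)\leq t$,
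\[
ts\geq\pi\lambda\,\E_o[\sigma_oM_o(\sigma_o)]\geq\int_{(0,s)}\Big(\frac{s^2}\kappa-s\Big)m(\dd\kappa)=sS(s),
\]
where the nonnegative contribution of $\kappa\geq s$ was discarded. Letting $N\to\infty$ gives
\[
\pi\lambda\,\E_o\tau_o(t)\leq\sup\{s\colon S(s)\leq t\}.
\]
As $S$ is increasing, the integral of the right side against $e^{-t}\dd t$ equals $\int_0^\infty e^{-S(s)}\dd s$. With \eqref{layer}, this proves \eqref{ceiling}.

Without fading, $\psi(v)=v^{-n}$ with $n=\alpha/2$. So $m(\dd\kappa)=\kappa^{n-1}\dd\kappa/\Gamma(n)$ and $S(s)=s^n/((n-1)\Gamma(n+1))$, which yields \eqref{nofading}. With Rayleigh fading and $\alpha=4$, $\psi(v)=\log(1+v^{-2})$. So $m(\dd\kappa)=2(1-\cos\kappa)\dd\kappa/\kappa$, which yields \eqref{rayleigh}.
\end{IEEEproof}

The following table compares these bounds with the triangular lattice. The entries are numerical values of \eqref{nofading} and \eqref{rayleigh} and of the corresponding lattice sums and integrals.
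\begin{center}
\begin{tabular}{lcccc}
Fading & $\alpha$ & Bound on $\efir$ & $\efir$ of the lattice & Gap\\\hline
none & 3 & 0.665 & 0.626 & 0.26 dB\\
none & 4 & 2 & 1.707 & 0.69 dB\\
Rayleigh & 4 & 1.64 & 1.45 & 0.55 dB
\end{tabular}
\end{center}
In the last case, no stationary deployment has $G_\infty$ above 6.1 dB, and the triangular lattice achieves 5.5 dB.

\section{Conclusions}
For every stationary network, the Poisson success probability is an average of the weighted cell function over $[1,\infty)$, and the true success probability is its value at $1$. This function is decreasing for Ginibre networks and for DPPs with nonnegative radially decreasing kernels, and increasing for the standard cluster models. The Poisson formulas for coverage and rate are therefore guarantees for the former and upper bounds for the latter, at all thresholds and path loss exponents. A condition such as radial repulsion is needed, since the comparison fails for some DPPs when $\alpha>4$.

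Several cases are not settled here. The verification of radial repulsion does not cover hard-core processes, perturbed lattices, or kernels that change sign. For Nakagami-$m$ fading with $m>1$ on the serving link, we order the rate and the EFIR but not the entire distribution. We do not know whether every DPP outperforms the PPP when $\alpha\leq4$. Finally, for a fully loaded network we have shown that the triangular lattice is nearly optimal at high SIR in the tabulated cases, not that it is exactly optimal.

\end{document}
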